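# Equivariant characteristic forms and the Atiyah–Singer classes by elementary calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferreiro Pérez proved that the characteristic forms on the space of connections have canonical gauge-equivariant extensions, and that these induce the Atiyah–Singer classes on the based orbit space. We give a short proof for an arbitrary Lie structure group. It consists of three computations on horizontal vectors, where the Lie bracket terms vanish. It uses no theorem of equivariant cohomology and no elliptic theory. The auxiliary connection on the space of connections is given by a line integral.

## 1. The theorem

Let $G$ be a Lie group with Lie algebra $\mathfrak g$. Let $P\to M$ be a principal $G$-bundle over a closed, connected, oriented $n$-manifold. A $\mathfrak g$-valued form on a principal $G$-bundle is *tensorial* if it is $\mathrm{Ad}$-equivariant and is annihilated by contraction with vertical vectors.

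The smooth connection forms on $P$ form an affine Fréchet space $\mathcal A$, whose tangent vectors are the tensorial 1-forms on $P$. As in [FP], we use the exterior calculus of [KM, §33] on this space.

**The gauge action.** The gauge group $\mathcal G$ acts on $\mathcal A$ by $\phi\cdot A=(\phi^{-1})^*A$. Its Lie algebra consists of the equivariant functions $X:P\to\mathfrak g$. As in [FP], the sign is chosen so that the generating vector field satisfies $A(X_P)=X$. Then
$$
\mathrm{Ad}_\phi X=X\circ\phi^{-1},\qquad X_{\mathcal A}(A)=-L_{X_P}A=-dX-[A,X]. \tag{1}
$$
Fix $x_0\in M$, and let $\mathcal G^0\subset\mathcal G$ be the subgroup acting trivially over $x_0$. Its Lie algebra consists of the $X$ that vanish over $x_0$.

The group $\mathcal G$ acts diagonally on the principal $G$-bundle $E=P\times\mathcal A\to M\times\mathcal A$. This bundle has the tautological connection $\mathbb A_{(u,A)}(v,a)=A_u(v)$, with curvature $\mathbb F=d\mathbb A+\frac12[\mathbb A,\mathbb A]$. Directly from the definitions,
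$$
\phi^*\mathbb A=\mathbb A,\qquad \mathbb A(X_E)=X. \tag{2}
$$

**The forms.** For a form $\alpha$ on $M\times\mathcal A$, put
$$
\Big(\int_M\alpha\Big)_A(a_1,\dots,a_p)=\int_{M\times\{A\}}\iota_{a_p}\cdots\iota_{a_1}\alpha . \tag{3}
$$
This operation lowers degree by $n$. It commutes with the gauge action and with contraction by vector fields on $\mathcal A$. It also commutes with $d$: derivatives along $\mathcal A$ pass under the integral, and the differential along $M$ contributes zero by Stokes' theorem.

Let $f$ be an $\mathrm{Ad}$-invariant symmetric $k$-linear form on $\mathfrak g$, and write $f(R)=f(R,\dots,R)$. If $R$ is a sum of tensorial forms of even degree on $E$, then $f(R)$ is the pullback of a form on $M\times\mathcal A$, which we also denote by $f(R)$. For a closed $\beta\in\Omega^r(M)$ with $q=2k+r-n\ge0$, define
$$
C=\int_M f(\mathbb F)\wedge\beta,\qquad C^\#(X)=\int_M f(\mathbb F-X)\wedge\beta . \tag{4}
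$$
These are the forms $C_{f,\beta}$ and $C^\#_{f,\beta}$ of [FP]. There the integrands are written on the bundle of connections and pulled back by evaluation. By its definition, the canonical connection used there pulls back to $\mathbb A$, which gives (4).

**The quotient.** As in [FP], forms on a quotient by $\mathcal G^0$ are identified with *basic* forms. These are the $\mathcal G^0$-invariant forms annihilated by contraction with the generating vector fields of $\mathcal G^0$. We use nothing else about the quotient.

In particular, a connection on the $G$-bundle
$$\mathcal Q=E/\mathcal G^0\longrightarrow M\times\mathcal A/\mathcal G^0$$
is a basic connection form $\omega$ on $E$. By ordinary Chern–Weil theory, $f(F_\omega)$ is closed and basic, and its class $c_f(\mathcal Q)$ is independent of $\omega$. (The usual transgression form of two basic connections is basic.) The Atiyah–Singer class [AS] is
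$$
\mu_f([\beta])=\Big[\int_M f(F_\omega)\wedge\beta\Big]\in H^q(\mathcal A/\mathcal G^0).
$$

A connection on $\mathcal A\to\mathcal A/\mathcal G^0$ is a $\mathrm{Lie}\,\mathcal G^0$-valued 1-form $\theta$ on $\mathcal A$ such that
$$
\phi^*\theta=\mathrm{Ad}_\phi\theta,\qquad \theta(X_{\mathcal A})=X\qquad(\phi\in\mathcal G^0,\ X\in\mathrm{Lie}\,\mathcal G^0). \tag{5}
$$
Write $\alpha_{\rm hor}$ for the form obtained from $\alpha$ by projecting all its arguments to $\ker\theta$ along the orbits. The curvature of $\theta$ is $\Theta=(d\theta)_{\rm hor}$. The generalized Chern–Weil map is defined by
$$
\mathrm{ChW}_\theta(C^\#)=C^\#(\Theta)_{\rm hor},
$$
where $\Theta$ is substituted for $X$ and forms are multiplied by the wedge product.

**Theorem.**

**(a)** *$C^\#$ is a $\mathcal G$-equivariant extension of $C$. That is, it has total degree $q$ when $X$ is given degree 2, and for all $\phi\in\mathcal G$ and $X\in\mathrm{Lie}\,\mathcal G$,*
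$$
C^\#(0)=C,\qquad \phi^*C^\#(\mathrm{Ad}_\phi X)=C^\#(X),\qquad (d-\iota_{X_{\mathcal A}})\,C^\#(X)=0 .
$$

**(b)** *For every connection $\theta$ on $\mathcal A\to\mathcal A/\mathcal G^0$, the form $\mathrm{ChW}_\theta(C^\#)$ is closed and basic, and its class is $\mu_f([\beta])$.*

**(c)** *Such a connection exists.*

Parts (a) and (b) are the main results of [FP], Theorems 16 and 17. Part (c) is needed for the class in (b) to be defined.

## 2. Earlier proofs and what is new

The proof in [FP] rests on three results of equivariant cohomology:

- the Berline–Vergne theorem that equivariant characteristic forms are equivariantly closed [BV];
- the independence of their classes from the invariant connection;
- Cartan's theorem that $\mathrm{ChW}_\theta$ is a chain map [BGV, Theorem 7.34].

It takes $\theta$ from the Green operator of the covariant Laplacian.

A more direct route to (b) computes the curvature of a particular connection on $\mathcal Q$. That connection goes back to Atiyah and Singer [AS]; see also [DK, §5.2.3]. For finite-dimensional symmetry groups, Bott and Tu [BT] and Freed [Fr] compute the full curvature using structure constants.

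The simplest proof of (b) that I know is that of Castrillón López and Ferreiro Pérez [CF, §§3–4], which already gives an equality of forms. They lift vector fields from the quotient through two successive fibrations and compute the curvature from the brackets of the lifts. They take the Berline–Vergne theory and a connection $\theta$ as given. In their Sobolev setting, the standard source of $\theta$ is the slice theorem together with a partition of unity on the orbit space.

The proof below makes three replacements in that route.

| Task | Earlier route | Here |
|---|---|---|
| Equivariant closedness | Berline–Vergne theorem, via the moment map and Bianchi identities | $(d-\iota_{X_E})^2\mathbb A=0$ |
| Curvature of $\mathcal Q$ | Brackets of twice-lifted vector fields from the quotient | Linearity of $d$, at one point of $P\times\mathcal A$ |
| Existence of $\theta$ | Elliptic theory | Fundamental theorem of calculus |

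The first two replacements shorten the derivations of known identities. They use the textbook device of evaluating on horizontal vectors [KN, Ch. II, §5] and the standard description of equivariant curvature by the Cartan differential [BGV, Ch. 7].

The third is the largest saving, since it removes the elliptic theory from the proof. Integration along paths is familiar from the radial gauge, and connections built with a cut-off function are familiar when $M$ is a circle (see [AM]). I have not found the general formula (8) below in the literature.

## 3. Proof

A form *vanishes on* a subspace if it is zero whenever all its arguments lie in that subspace. We use one observation throughout: **a wedge product containing a component of a 1-form $\eta$ as a factor vanishes on $\ker\eta$.** In particular, the curvature of a connection $\eta$ equals $d\eta$ on $\ker\eta$.

### Part (a)

The degree and the value at $X=0$ are read off from (4). By (1) and (2), $\phi^*(\mathbb F-\mathrm{Ad}_\phi X)=\mathbb F-X$, which gives equivariance.

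Fix $X$. On $E$, the operator $D=d-\iota_{X_E}$ is an odd derivation with $D^2=-L_{X_E}$. By (2),
$$
D^2\mathbb A=0,\qquad R:=\mathbb F-X=D\mathbb A+\tfrac12[\mathbb A,\mathbb A].
$$
The Leibniz rule therefore gives
$$
Df(R)=k\,f\big([D\mathbb A,\mathbb A],R,\dots,R\big),
$$
which vanishes on $\ker\mathbb A$.

Now $Df(R)$ is the pullback of the form $(d-\iota_{X_{\mathcal A}})f(R)$ on $M\times\mathcal A$. Since $\ker\mathbb A$ projects onto $T(M\times\mathcal A)$, that form is zero. Multiply by $\beta$, which satisfies $d\beta=\iota_{X_{\mathcal A}}\beta=0$, and integrate over $M$. This gives $(d-\iota_{X_{\mathcal A}})C^\#(X)=0$. ∎

### Part (b)

The values of $\theta$ and $\Theta$ are equivariant functions on $P$. Evaluating them gives tensorial forms on $E$:
$$
\hat\theta_{(u,A)}(v,a)=\theta_A(a)(u),\qquad 
\hat\Theta_{(u,A)}\big((v,a),(w,b)\big)=\Theta_A(a,b)(u).
$$
By (1), the conditions (5) become $\phi^*\hat\theta=\hat\theta$ and $\hat\theta(X_E)=X$. These are the equations (2) satisfied by $\mathbb A$. Hence the connection
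$$\omega=\mathbb A-\hat\theta$$
is basic, so it is a connection on $\mathcal Q$.

At $(u,A)\in E$, consider the subspace $K=\ker A_u\oplus\ker\theta_A$. Both $\mathbb A$ and $\omega$ vanish on $K$. The exterior derivative on a product is
$$
d\hat\theta\big((v,a),(w,b)\big)=(d\theta)_A(a,b)(u)+v\big(\theta_A(b)\big)-w\big(\theta_A(a)\big).
$$
For arguments in $K$, the functions $\theta_A(a)$ and $\theta_A(b)$ are identically zero on $P$. So $d\hat\theta=\hat\Theta$ on $K$, and therefore
$$
F_\omega=d\omega=d\mathbb A-d\hat\theta=\mathbb F-\hat\Theta\qquad\text{on }K. \tag{6}
$$

Since $K$ projects onto $TM\oplus\ker\theta$, the forms $f(F_\omega)$ and $f(\mathbb F-\hat\Theta)$ agree on $TM\oplus\ker\theta$. By (3),
$$
\int_M f(F_\omega)\wedge\beta=\int_M f(\mathbb F-\hat\Theta)\wedge\beta=C^\#(\Theta)\qquad\text{on }\ker\theta .
$$
The second equality holds because $\hat\Theta$ has no component along $M$: on $a_1,\dots,a_q$, both sides expand to the same sum over shuffles of the $a_i$.

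The left side is basic, so it equals its own horizontal part. Thus, on all of $T\mathcal A$,
$$
\mathrm{ChW}_\theta(C^\#)=\int_M f(F_\omega)\wedge\beta . \tag{7}
$$
The right side is a closed basic form that represents $\mu_f([\beta])$ by definition. ∎

### Part (c)

Cover $M$ by finitely many coordinate balls $U_0,\dots,U_N$, with $U_0$ centred at $x_0$ and no other ball containing $x_0$. Let $(\rho_i)$ be a subordinate partition of unity.

For $x\in U_i$, let $\gamma_{i,x}$ run radially from $x$ to the centre of $U_i$, and then along a fixed smooth path from that centre to $x_0$. For $i=0$, take the fixed path to be constant. For $u\in P$ over $x$, let $\gamma^A_{i,u}$ be the $A$-horizontal lift of $\gamma_{i,x}$ starting at $u$. Define
$$
\theta_A(a)(u)=\sum_i\rho_i(x)\int_{\gamma^A_{i,u}}a . \tag{8}
$$

This is linear in $a$. It is smooth in $(A,a,u)$, because solutions of ordinary differential equations depend smoothly on parameters. It is equivariant in $u$, since $a$ is equivariant and $\gamma^A_{i,ug}=\gamma^A_{i,u}\,g$. It vanishes over $x_0$, where the only path involved is constant. So $\theta$ is a $\mathrm{Lie}\,\mathcal G^0$-valued 1-form on $\mathcal A$.

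A gauge transformation $\phi$ carries $\gamma^A_{i,u}$ to $\gamma^{\phi\cdot A}_{i,\phi(u)}$, and carries $a$ to $(\phi^{-1})^*a$. Hence
$$\theta_{\phi\cdot A}\big((\phi^{-1})^*a\big)(\phi(u))=\theta_A(a)(u),$$
which is the first condition in (5).

Finally, let $X\in\mathrm{Lie}\,\mathcal G^0$. By (1), $X_{\mathcal A}(A)=-dX$ on $\ker A$. Each path in (8) is tangent to $\ker A$, starts at $u$, and ends over $x_0$, where $X=0$. Therefore
$$
\theta_A(X_{\mathcal A})(u)=-\sum_i\rho_i(x)\int_{\gamma^A_{i,u}}dX=\sum_i\rho_i(x)\,X(u)=X(u).
$$
This is the second condition in (5). ∎

## 4. Remarks

1. The proof does not require $G$ to be compact or connected, the gauge group to be connected, or the connections to be irreducible. Part (b) does not use the base point, so (7) holds for any Lie subgroup of $\mathcal G$ and any form $\theta$ satisfying (5) for that subgroup.

2. The connection proposed in [FP] is $(d_A^*d_A)^{-1}d_A^*$. As written, it needs modification for the based group. The inverse exists only where $d_A$ is injective on $\mathrm{Lie}\,\mathcal G$. There the operator sends $d_AX$ to $X$ even when $X$ is nonzero over $x_0$, so it does not take values in $\mathrm{Lie}\,\mathcal G^0$. Formula (8) avoids both problems.

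3. Formula (8) is for smooth connections, the setting of [FP]. It does not gain a derivative, and no claim is made about it on Sobolev completions.
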